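# Characteristic cohomology of the infinitesimal period relation: the exact range and Griffiths' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robles proved that the characteristic cohomology of a flag domain $D$ agrees with ordinary cohomology below a degree $\nu$ given by Kostant's theorem. We determine the exact degree at which this agreement first fails. For period domains of weight at least four with nonzero Hodge numbers, it is $2\nu$. On compact quotients $\Gamma\backslash D$ we prove finite-dimensionality in all degrees below $2\nu$. We also prove Griffiths' conjecture that the characteristic cohomology of such a quotient carries a pure Hodge structure in low degrees: this holds below $\nu$ and can fail in degree $\nu$.

## 1. Introduction

### Setting

Let $\check D=G/P$ be a flag variety of a complex semisimple group, with base point $o$. Let $\mathfrak g=\bigoplus\mathfrak g_\ell$ be the eigenspace decomposition for the grading element $E$. Thus $\mathfrak p=\mathfrak g_{\ge0}$, and $\mathfrak g_\pm=\bigoplus_{\ell>0}\mathfrak g_{\pm\ell}$ is generated by $\mathfrak g_{\pm1}$. The *infinitesimal period relation* is the distribution $\mathcal T_1=G\times_P(\mathfrak g_{\ge-1}/\mathfrak p)$. We assume that it is nontrivial, that is, $\mathfrak g_2\ne0$.

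Let $X$ be a complex manifold with a holomorphic distribution locally isomorphic to $\mathcal T_1$. Let $\mathcal A$ be its complex of smooth complex-valued forms. Let $\mathcal I$ be the differential ideal generated by the annihilator of $\mathcal T_1\oplus\overline{\mathcal T_1}$. The *characteristic cohomology* is $H^k_{\mathcal I}(X)=H^k(\mathcal A/\mathcal I)$.

The *degree* of a root $\alpha$ is $\alpha(E)$. For $w$ in the Weyl group put $\Delta(w)=\Delta^+\cap w\Delta^-$ and $|w|=\#\Delta(w)$. Let $W^P$ be the set of $w$ such that all roots in $\Delta(w)$ have positive degree. Let $W'\subset W^P$ be the subset where some root in $\Delta(w)$ has degree at least $2$. Robles' integer is
$$\nu=\min_{w\in W'}|w|-1\ \ge 1 .$$

As in [R], a *flag domain* is an open orbit $D=G_{\mathbb R}\cdot o=G_{\mathbb R}/V$ of a connected real form, where $V$ contains a compact Cartan subgroup $T$. Let $K\supset T$ be maximal compact, and let $\mathfrak g=\mathfrak k\oplus\mathfrak s$ be the complexified Cartan decomposition. We call $D$ a *Hodge domain* if $\mathfrak k=\bigoplus\mathfrak g_{2\ell}$. Period domains and Mumford–Tate domains with bracket-generating period relation are Hodge domains.

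### Previous results

The main theorem of Robles [R, Theorem 6.3 and (6.4)] gives
$$H^k_{\mathcal I}(U)\simeq H^k(U,\mathbb C)\qquad\text{for } U\subset D \text{ open and } k<\nu .$$
In particular $H^k_{\mathcal I}(D)$ is finite-dimensional for $k<\nu$. To my knowledge this is the best known range for either comparison or finiteness. The invariant part of the characteristic cohomology was studied in [CGG] and computed in [R2].

Griffiths conjectured that, for $\Gamma$ cocompact and acting freely, $H^k_{\mathcal I}(\Gamma\backslash D)$ carries a natural pure real Hodge structure of weight $k$ for $k\le m_0$. Here $m_0$ is an unspecified integer determined by the Pfaffian system; see [DM, Conjecture 0.1]. The manifolds $\Gamma\backslash D$ are not Kähler [CT]. Daniel and Ma [DM] showed that the proposed approach through a characteristic Laplacian fails.

### New results

Let $\mathcal J\subset\Omega^\bullet$ be the holomorphic differential ideal generated by the annihilator of $\mathcal T_1$. Put $N^k(X)=\mathbb H^k(X,\mathcal J)$.

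**Theorem A.**

1. For $k<2\nu$ there is a natural exact sequence
$$N^k\oplus\overline{N^k}\to H^k(X,\mathbb C)\to H^k_{\mathcal I}(X)\to N^{k+1}\oplus\overline{N^{k+1}}\to H^{k+1}(X,\mathbb C).$$
2. If $X$ is compact, then $H^k_{\mathcal I}(X)$ is finite-dimensional for all $k<2\nu$.
3. The space $H^{2\nu}_{\mathcal I}(U)$ is infinite-dimensional for every nonempty open $U\subset\check D$. If $\mathcal T_1$ is a contact distribution, then $H^{2\nu}_{\mathcal I}(X)$ is infinite-dimensional for every $X$.

Let $\mathcal B$ be the variety of Borel subalgebras of $\mathfrak g$, and put
$$Z=\{\mathfrak b\in\mathcal B:\mathfrak b\cap\mathfrak g_{\ge2}\ne0\}.$$
This subvariety has codimension $\nu+1$. Define
$$\kappa=\min_S\big(\operatorname{codim}_{\mathcal B}S+2\operatorname{codim}_S(S\cap Z)\big),\qquad \nu_D=\min(\kappa-1,\,2\nu),$$
where $S$ runs over the finitely many $K_{\mathbb C}$-orbits meeting $Z$. Then $\nu\le\nu_D\le2\nu$.

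**Theorem B.** For every flag domain $D$, the natural map $H^k(D,\mathbb C)\to H^k_{\mathcal I}(D)$ is an isomorphism for $k<\nu_D$, and $H^{\nu_D}_{\mathcal I}(D)$ is infinite-dimensional. The isomorphism for $k<\nu_D$ also holds on $\Gamma\backslash D$, for every $\Gamma\subset G_{\mathbb R}$ acting freely and properly discontinuously.

**Theorem C.** Let $D$ be a period domain of weight $n\ge2$ with all Hodge numbers nonzero, and with $h^{2,0}\ge2$ if $n=2$. Then $\nu=\min_{0<i<n}h^{i,n-i}$, and
$$\nu_D=\begin{cases}h^{1,1}+\min(h^{2,0}-1,\ h^{1,1}),&n=2,\\ h^{2,1}+\min(2h^{3,0},\ h^{2,1}),&n=3,\\ 2\nu,&n\ge4.\end{cases}$$

Let $H^{p,q}_{\mathcal I}(X)$ be the space of characteristic classes represented by a form of type $(p,q)$.

**Theorem D.** Let $D$ be a Hodge domain and $X=\Gamma\backslash D$, with $\Gamma$ a torsion-free cocompact lattice.

1. For $k<\nu$,
$$H^k_{\mathcal I}(X)=\bigoplus_{p+q=k}H^{p,q}_{\mathcal I}(X),\qquad \overline{H^{p,q}_{\mathcal I}(X)}=H^{q,p}_{\mathcal I}(X).$$
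Thus Griffiths' conjecture holds with $m_0=\nu-1$.
2. If $\mathfrak g$ is simple, the decomposition also holds for $k<\min(\nu_D,\operatorname{rank}_{\mathbb R}G_{\mathbb R})$. For the period domains of Theorem C with $n\ge5$, this covers all $k<2\nu$.
3. For each weight two period domain with $h^{2,0}>h^{1,1}\ge1$, there is a $\Gamma$ for which the decomposition fails in degree $\nu=h^{1,1}$.

By the definition of $H^{p,q}_{\mathcal I}$, pullback along a period map from a compact Kähler manifold is a morphism of these Hodge structures.

*A correction.* Theorem A(3) with $U=\check D$ contradicts the assertion in [R, Theorem 4.5] that $H^\bullet(\check D)\to H^\bullet_{\mathcal I}(\check D)$ is surjective. The failure can be seen directly on the contact manifold $\mathbb P^3$. There $\mathcal I^3=\mathcal A^3$, so every $2$-form defines a characteristic class. Integration over distinct Legendrian lines then gives infinitely many independent functionals on $H^2_{\mathcal I}$. Theorem B for compact $G_{\mathbb R}$, where $\kappa=2\nu+2$, proves that assertion in degrees below $2\nu$.

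## 2. Weights

The weight filtration used here is that of Rumin [Ru] and Robles [R].

Let $\Lambda=\bigwedge\mathfrak g_-^*\cong\bigwedge\mathfrak g_+$, with Lie algebra differential $d_0$. Write $\Lambda^p_m$ for the part of degree $p$ and *weight* ($E$-eigenvalue) $m$. It is zero unless $m\ge p$.

Kostant's theorem [Ko] says that
$$H^p(\Lambda)=\bigoplus_{w\in W^P,\ |w|=p}H_w .$$
Here $H_w$ is the irreducible $\mathfrak g_0$-module generated by the class of the cocycle $e_w=\bigwedge_{\alpha\in\Delta(w)}e_\alpha$, where the $e_\alpha$ are root vectors. Its weight exceeds $|w|$ exactly when $w\in W'$. Let $\mathcal H_w$ be the corresponding homogeneous holomorphic bundle.

On the big cell $\exp(\mathfrak g_-)\cdot o$, the left-invariant holomorphic forms form the complex $(\Lambda,d_0)$. In this frame $\mathcal J=\mathcal O\otimes\mathfrak j$, where
$$\mathfrak j^p=d_0\Lambda^{p-1}_p\oplus\bigoplus_{m>p}\Lambda^p_m .$$
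Therefore
$$\Lambda/\mathfrak j=\bigoplus_{w\in W^P\setminus W'}H_w,\qquad H^p(\mathfrak j)=\bigoplus_{w\in W',\ |w|=p}H_w. \tag{1}$$
In particular $H^p(\mathfrak j)=0$ for $p\le\nu$.

Put $\mathcal I'=\mathcal J\wedge\mathcal A$, $\mathcal I''=\overline{\mathcal I'}$ and $\mathcal R=\mathcal I'\cap\mathcal I''$. These complexes consist of the smooth sections of bundles with fibres $\mathfrak j\otimes\bar\Lambda$, $\Lambda\otimes\bar{\mathfrak j}$ and $\mathfrak j\otimes\bar{\mathfrak j}$. We have $\mathcal I=\mathcal I'+\mathcal I''$. Since $\mathcal I'$ is the Dolbeault resolution of $\mathcal J$, we have $H^k(\mathcal I')=N^k(X)$.

The decreasing filtration by total weight is determined by the iterated brackets of $\mathcal T_1$, so it is defined on every $X$. It is preserved by $d$. On the graded bundles, $d$ induces the constant-rank bundle map $d_0$.

**Lemma 1.** Let $\mathcal F$ be one of $\mathcal I',\mathcal I'',\mathcal R$, and suppose its fibre complex has no cohomology in degree $k$. Then $H^k(\mathcal F)=0$. If $\eta\in\mathcal F^k$ and $d\eta$ has weight $\ge m$, then the weight $m$ part of $d\eta$ lies in $\operatorname{im}d_0$ at every point.

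*Proof.* Suppose $\eta$ has weight $\ge m'$, with $m'<m$. Its weight $m'$ part is $d_0$-closed, so it is $d_0$ of a smooth section. Lift that section to $\zeta\in\mathcal F^{k-1}$. Then $\eta-d\zeta$ has weight $>m'$. Repeating this, we may assume that $\eta$ has weight $\ge m$, which gives the second assertion. For the first, take $m$ larger than every weight. ∎

Robles' bound cannot be improved on arbitrary open sets. Let $U$ be a ball in the big cell, and let $w\in W'$ have length $\nu+1$. By Lemma 1, $e_w$ is nonzero in $N^{\nu+1}(U)$. Theorem A(1) then gives $H^\nu_{\mathcal I}(U)\ne0$.

**Lemma 2.** Let $x$ be an element of the Cartan subalgebra on which all roots are real. If some root of degree $\ge2$ is positive on $x$, then at least $\nu$ roots of degree $1$ are positive on $x$.

*Proof.* Using the Weyl group of $\mathfrak g_0$, assume that $\alpha(x)\le0$ for all positive roots $\alpha$ of degree $0$. Then $\{\alpha\in\Delta^+:\alpha(x)>0\}=\Delta(w)$ for some $w\in W'$. A reduced word for $w$ gives a chain $\Delta(w_1)\subset\Delta(w_2)\subset\dots\subset\Delta(w)$ with $|w_i|=i$. Let $w_i$ be the first term in $W'$. Then $i\ge\nu+1$, and the $i-1$ roots in $\Delta(w_{i-1})$ have degree $1$. ∎

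Let $\mathfrak b_w$ be the Borel subalgebra with roots $w\Delta^-$. The $P$-orbits on $\mathcal B$ are $O_w=P\cdot\mathfrak b_w$ for $w\in W^P$, and $O_w$ has codimension $|w|$. We have $Z=\bigcup_{w\in W'}O_w$.

## 3. Proof of Theorem A

**Parts (1) and (2).** By (1) and the Künneth formula, $H^k(\mathfrak j\otimes\bar{\mathfrak j})=0$ for $k\le2\nu+1$. Lemma 1 gives $H^k(\mathcal R)=0$ in the same range. The exact sequence
$$0\to\mathcal R\to\mathcal I'\oplus\mathcal I''\to\mathcal I\to0$$
therefore gives $H^k(\mathcal I)=N^k\oplus\overline{N^k}$ for $k\le2\nu$. Part (1) is now the long exact sequence of $\mathcal I\subset\mathcal A$.

On a compact manifold, $N^k$ is finite-dimensional, because $\mathcal J$ is a bounded complex whose terms are coherent sheaves. This proves (2).

**Part (3).** Consider the connecting maps
$$H^{2\nu}_{\mathcal I}(X)\to H^{2\nu+1}(\mathcal I)\to H^{2\nu+2}(\mathcal R).$$
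They commute with restriction. For $X=\check D$, both have finite-dimensional cokernel. It therefore suffices to show that the restriction
$$H^{2\nu+2}(\mathcal R(\check D))\to H^{2\nu+2}(\mathcal R(U))$$
has infinite rank.

Choose $w\in W'$ of length $\nu+1$, and let $m>\nu+1$ be the weight of $e_w$. Let $Y^\circ$ be the orbit of $o$ under the Borel subgroup with Lie algebra $\mathfrak b_w$. Let $Y$ be its closure. The conormal space of $Y^\circ$ at $o$ is spanned by the $e_\alpha$ with $\alpha\in\Delta(w)$. So at each point of $Y^\circ$ the conormal determinant is a $G$-translate of $\mathbb Ce_w$.

It follows that the integration current $[Y]$ is a closed distributional section of the weight $\ge2m$ subbundle of the bundle defining $\mathcal R^{2\nu+2}$. Let $\sigma$ be the $G$-equivariant bundle map that takes the weight $2m$ part modulo $\operatorname{im}d_0$. The class of $e_w\otimes\bar e_w$ in $H(\mathfrak j\otimes\bar{\mathfrak j})$ is nonzero. Hence the distribution $\sigma[Y]$ has support exactly $Y$.

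For $f\in C_c^\infty(G)$ put
$$\omega_f=\int_G f(g)\,g_*[Y]\,dg .$$
Since $G$ acts transitively, $\omega_f$ is smooth. It is a closed element of $\mathcal R^{2\nu+2}(\check D)$ of weight $\ge2m$.

Suppose the classes of the $\omega_f|_U$ span a finite-dimensional space. By Lemma 1, so do the smooth sections $\sigma(\omega_f)|_U$. That space is closed in the space of distributions. Letting $f$ tend to a delta function, we find that every translate of $\sigma[Y]$ is smooth on $U$. But some translate has nonempty, nowhere dense support in $U$. This is a contradiction.

In the contact case $\dim X=2\nu+1$, and $\Lambda/\mathfrak j$ vanishes above degree $\nu$ [R, §A.1]. So every $2\nu$-form defines a characteristic class. Choose infinitely many disjoint charts $U_i\subset X$, and balls $U_i'\Subset U_i$. We have just shown that some form on $\check D$ has nonzero class on $U_i'$. Cut it off inside $U_i$ and extend it by zero. The resulting classes on $X$ are independent, as restriction to the $U_i'$ shows. ∎

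## 4. Proof of Theorem B

Put $L=K\cap V$. Let $\mathrm{Zu}^j$ be the derived Zuckerman functors from $(\mathfrak g,L)$-modules to $(\mathfrak g,K)$-modules. For a module or a bounded complex $M$, they are computed by the complex $C^\bullet(\mathfrak k,L;\mathbb C[K_{\mathbb C}]\otimes M)$.

For a $G$-homogeneous holomorphic bundle $\mathcal F$, let $\hat{\mathcal F}$ be the $(\mathfrak g,L)$-module of $L$-finite Taylor series at $o$ of its holomorphic sections.

Let $O_w^-$ and $Z^-$ be the complex conjugates of $O_w$ and $Z$ with respect to $G_{\mathbb R}$. The $O_w^-$ are the orbits of the parabolic subgroup with Lie algebra $\mathfrak g_{\le0}$. Conjugation permutes the $K_{\mathbb C}$-orbits, so replacing $Z$ by $Z^-$ does not change $\kappa$.

We use three known results.

* **(W)** On $D$, the Dolbeault operator of $\mathcal F$ has closed range. Taylor expansion at $o$ induces an isomorphism from the $K$-finite part of $H^j(D,\mathcal F)$ onto $\mathrm{Zu}^j(\hat{\mathcal F})$, computed from the formal Dolbeault resolution. This is Wong's theorem [W], extending [SW].
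* **(BB)** Quasi-coherent $\mathcal D_{\mathcal B}$-modules have no higher cohomology. Taking global sections is an equivalence from these to the $\mathfrak g$-modules with trivial infinitesimal character. The dual generalized Verma module $\hat{\mathcal H}_w$ corresponds to the algebraic local cohomology module $R\Gamma_{O_w^-}(\mathcal O)[\,|w|\,]$. See [HTT, Chapters 11–12] and [MuR].
* **(BGG)** The summand $\hat\Omega_0$ of $\hat\Omega^\bullet$ with trivial generalized infinitesimal character is a resolution of $\mathbb C$, with terms $\bigoplus_{|w|=p}\hat{\mathcal H}_w$ [RC].

### Step 1: localizing the Zuckerman functor

This construction goes back to Bernstein; compare [Ki]. Let
$$Y=K_{\mathbb C}\times_{L_{\mathbb C}}\mathcal B\cong(K_{\mathbb C}/L_{\mathbb C})\times\mathcal B,$$
and let $\mu:Y\to\mathcal B$ be the action map. An $L_{\mathbb C}$-equivariant $\mathcal D_{\mathcal B}$-module with global sections $M$ induces a $\mathcal D_Y$-module. The global sections of its relative de Rham complex along $\mu$ form the complex $C^\bullet(\mathfrak k,L;\mathbb C[K_{\mathbb C}]\otimes M)$.

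For a locally closed $L_{\mathbb C}$-stable subvariety $A\subset\mathcal B$, put $\tilde A=K_{\mathbb C}\times_{L_{\mathbb C}}A$ and
$$\mathcal M(A)=R\mu_*\big(\Omega^\bullet_{Y/\mathcal B}\otimes R\Gamma_{\tilde A}\mathcal O_Y\big).$$
The variety $K_{\mathbb C}/L_{\mathbb C}$ is affine, so (BB) gives
$$\mathrm{Zu}^{k-|w|}(\hat{\mathcal H}_w)=H^0(\mathcal B,\mathcal H^k\mathcal M(O_w^-)). \tag{2}$$
We claim that also
$$\mathrm{Zu}^k(\hat{\mathcal J})=H^0(\mathcal B,\mathcal H^k\mathcal M(Z^-)). \tag{3}$$

The complex $\hat\Omega$ is the polynomial de Rham complex of the big cell, so it resolves $\mathbb C$. By (1), the terms of $\hat\Omega/\hat{\mathcal J}$ are sums of modules $\hat{\mathcal H}_w$ with $w\notin W'$. Hence the summands of $\hat{\mathcal J}$ with nontrivial infinitesimal character equal those of $\hat\Omega$, and they are acyclic. The remaining summand fits into an exact sequence
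$$0\to\hat{\mathcal J}_0\to\hat\Omega_0\to\hat\Omega/\hat{\mathcal J}\to0,$$
and its terms are filtered by modules $\hat{\mathcal H}_w$ with $w\in W'$.

Localize this sequence and induce it to $Y$. The middle complex resolves $\mathcal O_Y$. The terms of the left complex are supported on $\widetilde{Z^-}$. The terms of the right complex are derived direct images from subvarieties disjoint from $\widetilde{Z^-}$, so $R\Gamma_{\widetilde{Z^-}}$ kills them. Thus the left complex is isomorphic to $R\Gamma_{\widetilde{Z^-}}\mathcal O_Y$ in the derived category. This proves (3).

### Step 2: the lowest degree

For a $K_{\mathbb C}$-orbit $S$ meeting $A$, put $s_S=\operatorname{codim}S$ and $c_S=\operatorname{codim}_S(S\cap A)$. We claim that
$$\min\{k:\mathcal H^k\mathcal M(A)\ne0\}=\min_S(s_S+2c_S). \tag{4}$$

Let $e=\dim K_{\mathbb C}/L_{\mathbb C}$ and $b=\dim\mathcal B$. Under the Riemann–Hilbert correspondence, the dual of $\mathcal M(A)$ corresponds to
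$$F=R(\mu|_{\tilde A})_!\,\mathbb C\,[2e+b].$$
The cohomology sheaves of $F$ are locally constant on orbits. Over a point of $S$, the fibre of $\mu|_{\tilde A}$ has dimension $e-c_S$. Its highest nonzero compactly supported cohomology is therefore in degree $2(e-c_S)$. So the highest nonzero cohomology sheaf of $F|_S$ is in degree $-2c_S-b$.

The highest perverse degree of $F$ is consequently
$$\max_S(\dim S-2c_S-b)=-\min_S(s_S+2c_S).$$
Duality gives (4). The same computation over the open orbit shows that $\mathcal H^k\mathcal M(A)$ vanishes there for $k<2\operatorname{codim}A$.

### Step 3: conclusion

For $w\in W'$ we have $O_w^-\subset Z^-$. By (2), (4) and (W), the space $H^{k-|w|}(D,\mathcal H_w)$ has no nonzero $K$-finite vectors when $k<\kappa$. It is Hausdorff and the $K$-finite vectors are dense, so it is zero.

By (1), the weight-graded complex of $\mathcal J$ is quasi-isomorphic to $\bigoplus_{w\in W'}\mathcal H_w[-|w|]$. Hence $N^k(D)=0$ for $k<\kappa$. The spectral sequence $H^i(\Gamma,N^j(D))\Rightarrow N^{i+j}(\Gamma\backslash D)$ gives the same vanishing on $\Gamma\backslash D$. Theorem A(1) now gives the isomorphisms for $k<\nu_D$.

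If $\nu_D=2\nu$, infinite-dimensionality is Theorem A(3). Otherwise $\kappa\le2\nu$. By Step 2, the module $\mathcal H^\kappa\mathcal M(Z^-)$ is then nonzero and vanishes on the open orbit. Its space of global sections is infinite-dimensional, because finite-dimensional modules localize to sums of copies of $\mathcal O_{\mathcal B}$.

Taylor expansion commutes with $\partial$ as well as $\bar\partial$. So (W) identifies $\mathrm{Zu}^\kappa(\hat{\mathcal J})$ with the degree $\kappa$ cohomology of the $K$-finite subcomplex of $\mathcal I'(D)$. Projection to $K$-types shows that this cohomology injects into $N^\kappa(D)$. By (3), $N^\kappa(D)$ is infinite-dimensional.

Finally, $H^\kappa(D,\mathbb C)$ is finite-dimensional, since $D$ retracts onto $K/L$. Theorem A(1) shows that $H^{\kappa-1}_{\mathcal I}(D)$ is infinite-dimensional. ∎

## 5. Proof of Theorem C

For $\xi\in\mathfrak s$, let $a(\xi)$ be the codimension of $\{k\in K_{\mathbb C}:k\xi\in\mathfrak g_+\}$ in $K_{\mathbb C}$, with $a(\xi)=\infty$ if this set is empty. This function also governs the ampleness of the normal bundle of $K\cdot o$, studied in [HHS].

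Since $K_{\mathbb C}\cap P$ is parabolic in $K_{\mathbb C}$, the function $a$ is lower semicontinuous. Thus $a(\xi)\ge a(\xi_0)$ whenever $[\xi_0]$ lies in the orbit closure of $[\xi]$ in $\mathbb P\mathfrak s$.

**Lemma 3.** Let $0\le t\le\nu$. If every $2$-dimensional subspace of $\mathfrak s$ contains a vector $\xi$ with $a(\xi)\ge t$, then $\nu_D\ge\nu+t$.

*Proof.* Let $O\subset Z$ be a $P$-orbit, of codimension $\ell\ge\nu+1$. Let $S$ be a $K_{\mathbb C}$-orbit meeting it. Put $s=\operatorname{codim}S$ and $c=\operatorname{codim}_S(S\cap O)$. We must show that $s+2c\ge\nu+1+t$. Since $s+c\ge\ell$, this is clear if $c\ge\ell-1$.

Assume $\ell-c\ge2$, and fix $x\in S$. Identify cotangent spaces of $\mathcal B$ with nilradicals. Then vectors conormal to $S$ lie in $\mathfrak s$, and vectors conormal to $O$ lie in $\mathfrak g_+$.

Let $k$ run over a component of codimension $c$ of $\{k:kx\in O\}$. The subspace $T_{kx}S\cap T_{kx}O$ has codimension at most $c$ in $T_{kx}S$. So $T_{kx}S+T_{kx}O$ has codimension at least $\ell-c$. Hence the linear space
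$$\Xi_k=\{\xi\in N_x^*S:k\xi\in\mathfrak g_+\}$$
has dimension at least $\ell-c\ge2$. By hypothesis, $a\ge t$ on a dense open subset of $\Xi_k$.

Count the pairs $(k,\xi)$ with $\xi\in\Xi_k$ and $a(\xi)\ge t$ in two ways. This gives
$$(\dim K_{\mathbb C}-c)+(\ell-c)\le s+(\dim K_{\mathbb C}-t).$$
Thus $s+2c\ge\ell+t$. ∎

For upper bounds we use the following observation.

$(*)$ Let $\Sigma\subset\mathcal B$ be a nonempty $K_{\mathbb C}$-stable subvariety of codimension $\le s$. Suppose $\{k:kx\in Z\}$ has codimension $\le c$ for each $x\in\Sigma$. Then $\kappa\le s+2c$.

To see this, take an orbit of maximal dimension in $\Sigma$.

Let $H=\bigoplus H^{i,j}$ be the Hodge structure at $o$, with Hodge filtration $F^\bullet$. The element $E$ acts on $H^{i,j}$ by its *level* $(i-j)/2$. A level is *inner* if it is neither the highest nor the lowest. We have $\mathfrak g=\bigwedge^2H$ for even $n$ and $\mathfrak g=S^2H$ for odd $n$. The roots are the differences $\epsilon-\epsilon'$ of distinct weights of $H$, with $\epsilon'\ne-\epsilon$ when $n$ is even.

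**The value of $\nu$.** Let $h$ be the least dimension of an inner level. Let $\epsilon-\epsilon'$ be a root of degree $\ge2$. Choose a level strictly between those of $\epsilon$ and $\epsilon'$, taking level $0$ when possible. The weights $\epsilon''$ of that level give at least $h$ disjoint pairs of positive roots $\{\epsilon-\epsilon'',\epsilon''-\epsilon'\}$. Any $\Delta(w)$ containing $\epsilon-\epsilon'$ meets each pair. Hence $\nu\ge h$.

Conversely, let $\ell\ge0$ be an inner level of dimension $h$, and let $\epsilon$ be a weight of level $\ell+1$. Take $x$ with $\epsilon(x)=1$ and with all weights other than $\pm\epsilon$ zero on $x$. At most $h$ roots of degree $1$ are positive on $x$, and some root of degree $\ge2$ is positive on $x$. Lemma 2 gives $\nu\le h$.

**Weight 2.** Put $p=h^{2,0}$, $q=h^{1,1}$ and $U=H^{2,0}\oplus H^{0,2}$. Then $\mathfrak s=U\otimes H^{1,1}$ and $\mathfrak s\cap\mathfrak g_+=H^{2,0}\otimes H^{1,1}$. For a nonzero isotropic $v\in U$, the condition $kv\in H^{2,0}$ has codimension $p-1$. For nonisotropic $v$ it is empty. So $a(\xi)\ge p-1$ for all $\xi\ne0$, and Lemma 3 gives $\nu_D\ge q+\min(p-1,q)$.

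For the reverse inequality we may assume $p-1<q$. Each $x\in\mathcal B$ fixes an isotropic subspace $A_x$ of dimension $p-1$, and contains $A_x\wedge A_x^\perp$. The locus $\Sigma=\{x:A_x\cap U\ne0\}$ has codimension at most $q-p+2$.

Let $0\ne v\in A_x\cap U$, and suppose $kv\in H^{2,0}$. Then $H^{2,0}\cap kA_x^\perp$ has dimension at least $2$. Choose $v'$ in it independent of $kv$. The element $kv\wedge v'$ lies in $\mathfrak g_2$ and in the Borel subalgebra $kx$, so $kx\in Z$. By $(*)$,
$$\kappa\le(q-p+2)+2(p-1)=p+q .$$

**Odd weight.** Here $H=U\oplus U'$, where $U$ and $U'$ are the sums of alternate Hodge spaces. We have $K_{\mathbb C}=GL(U)$, $U'=U^*$ and $\mathfrak s=S^2U\oplus S^2U'$. The closed orbits in $\mathbb P\mathfrak s$ consist of the squares $v^2$, with $v\in U$ or $v\in U'$. The number $a(v^2)$ is the dimension of the negative-level part of the summand containing $v$.

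If $n\ge5$, that part contains one of the inner levels $-\frac12,-\frac32$. So $a\ge\nu$ on $\mathfrak s\setminus0$, and $\nu_D=2\nu$.

If $n=3$, put $p=h^{3,0}$, $q=h^{2,1}$ and $U'=H^{2,1}\oplus H^{0,3}$. If $\xi$ has a nonzero component in $S^2U$, then $a(\xi)\ge q$. If $\xi\in S^2U'$ has rank $r$, then $k\xi\in\mathfrak g_+$ forces the image of $k\xi$ into $H^{2,1}$, so $a(\xi)\ge rp$. No $2$-dimensional subspace of $S^2U'$ consists of elements of rank $\le1$. Lemma 3 therefore gives $\nu_D\ge q+\min(2p,q)$.

For the reverse inequality, let $A_x$ be the $p$-dimensional isotropic subspace fixed by $x$. Then $x$ contains $A_x\cdot A_x^\perp$. The locus $\Sigma=\{x:A_x\cap U'\ne0\}$ has codimension at most $q+1$. For $0\ne v\in A_x\cap U'$, the condition $kv\in H^{2,1}$ has codimension $p$.

When this condition holds, $kv\perp F^3$, so there is a nonzero $v'\in F^3\cap kA_x^\perp$. Then $kv\cdot v'$ lies in $\mathfrak g_2$ and in $kx$. By $(*)$, $\kappa\le q+1+2p$.

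**Even weight $n\ge4$.** Split $H=H^{\rm ev}\oplus H^{\rm odd}$ by the parity of the level. Then $K_{\mathbb C}=SO(H^{\rm ev})\times SO(H^{\rm odd})$ and $\mathfrak s=H^{\rm ev}\otimes H^{\rm odd}$. It suffices to bound $a(v\otimes v')$ for $v,v'$ nonzero and isotropic. The orbit of each of these vectors has codimension $1$ in its summand. So a linear condition of codimension $r$ has codimension at least $r-1$ on the orbit.

Let $\ell,\ell'$ be the lowest levels occurring in $kv,kv'$. If $k(v\otimes v')\in\mathfrak g_+$, then $\ell+\ell'\ge1$, so one of the following holds.

* $\ell\ge2$. The components of levels $0$ and $-2$ vanish. This has codimension at least $\nu$.
* $\ell'\ge3$. The components of levels $\pm1$ vanish. This has codimension at least $2\nu-1\ge\nu$.
* $\ell\ge0$ and $\ell'\ge1$. These are independent conditions, of codimensions at least $1$ and $\nu-1$.

Thus $a\ge\nu$ on $\mathfrak s\setminus0$, and $\nu_D=2\nu$. ∎

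## 6. Proof of Theorem D

Let $M=\Gamma\backslash G_{\mathbb R}/K$, let $\varpi:X\to M$ be the projection, and put $d=\dim_{\mathbb C}X$. By Kuga's lemma, the harmonic forms on $M$ are the elements of $(\bigwedge\mathfrak s^*\otimes\mathcal C)^K$, where $\mathcal C\subset C^\infty(\Gamma\backslash G_{\mathbb R})$ is the kernel of the Casimir operator. Matsushima's formula decomposes this space according to irreducible unitary representations [BW].

We use the classification of Vogan and Zuckerman [VZ] in the following form.

* **(VZ)** Let $\pi$ be irreducible and unitary, with $H^j(\mathfrak g,K;\pi)\ne0$. Then $\pi$ is the module $A_{\mathfrak q}$ attached to some $x\in i\operatorname{Lie}T$, which may be taken $K$-dominant. Let $\mathfrak a\subset\mathfrak s$ be the sum of the positive eigenspaces of $x$. Then $\dim\mathfrak a\le j$. The only $K$-type common to $\pi$ and $\bigwedge\mathfrak s$ is the one generated by $\bigwedge^{\rm top}\mathfrak a$, and it occurs once in $\bigwedge^{\dim\mathfrak a}\mathfrak s$. The highest weight of any $K$-type of $\pi$ is the weight of $\bigwedge^{\rm top}\mathfrak a$ plus a sum of roots of $\mathfrak a$.

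Call a de Rham class on $X$ *pure* if it has a closed representative of a single type $(p,q)$.

### Step 1: harmonic forms of degree below $\nu$

Write $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$, where $\mathfrak g''$ is the sum of the simple ideals having a root of degree $\ge3$. Decompose $\mathfrak k$ and $\mathfrak s$ accordingly. Let $\mathfrak k^\sharp$ be the subalgebra generated by $\mathfrak g'_{\pm2}$ and $\mathfrak k''$. It is an ideal of $\mathfrak k$ containing $[E,\mathfrak k]$. Call a harmonic form *special* if it takes values in $(\bigwedge\mathfrak s^*)^{\mathfrak k^\sharp}$.

*Claim: every harmonic form of degree $j<\nu$ is special.*

Let $x$ and $\mathfrak a$ be as in (VZ), so that $\dim\mathfrak a<\nu$. Roots of degree $\pm1$ are noncompact. By Lemma 2, applied to $x$ and to $-x$, every root of degree $\ge2$ vanishes on $x$.

Let $\theta$ be the highest root of a simple ideal of $\mathfrak g''$. If $\alpha\ne\theta$ is a root with $(\alpha,\theta)>0$, then $\theta-\alpha$ is a root. One of $\alpha$ and $\theta-\alpha$ has degree $\ge2$, so $\alpha(x)=0$. The roots not orthogonal to $\theta$ span the root system of that ideal. Hence $x\in\mathfrak g'$ and $\mathfrak a\subset\mathfrak s'$.

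The spaces $\mathfrak g'_{\pm2}$ commute with $x$ and act nilpotently. So they kill $\bigwedge^{\rm top}\mathfrak a$, as does $\mathfrak k''$. The ideal $\mathfrak k^\sharp$ therefore acts trivially on the $K$-type generated by this line. This proves the claim.

### Step 2: special forms pull back to sums of pure classes

The invariant connection on the $V$-bundle $\Gamma\backslash G_{\mathbb R}\to X$ has curvature of type $(1,1)$, because $\mathfrak g_+$ and $\mathfrak g_-$ are subalgebras. So its characteristic classes are pure, of types $(i,i)$.

Since $K$ and $G_{\mathbb R}$ have equal rank, every invariant form on $M$ is a characteristic form of the $K$-bundle $\Gamma\backslash G_{\mathbb R}\to M$. Its pullback to $X$ is cohomologous to a characteristic form of the $V$-bundle.

Now
$$\textstyle(\bigwedge\mathfrak s^*)^{\mathfrak k^\sharp}=(\bigwedge\mathfrak s'^*)^{\mathfrak k^\sharp}\otimes(\bigwedge\mathfrak s''^*)^K .$$
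The $E$-eigenspaces in the first factor are $K$-stable, since $[E,\mathfrak k]\subset\mathfrak k^\sharp$. A special form is therefore a sum of products $\alpha\wedge\beta$, where $\beta$ is invariant and $\alpha$ is harmonic, homogeneous in degree, and takes values in one such eigenspace.

As $\mathfrak s'=\mathfrak g'_{-1}\oplus\mathfrak g'_1$, the degree and the $E$-eigenvalue of $\alpha$ determine its type. So $\varpi^*\alpha$ is closed and of a single type, and the class of $\varpi^*(\alpha\wedge\beta)$ is pure.

### Step 3: the decomposition of $H^k(X)$

Let $k<\nu$. Characteristic classes of the $V$-bundle span the cohomology of the fibre $K/V$. By Leray–Hirsch, they generate $H^\bullet(X)$ as a module over $H^\bullet(M)$.

In $H^k(X)$ the coefficients have degree at most $k$, so they are special by Step 1. In $H^{2d-k}(X)$ the coefficients have degree at least $\dim M-k$. They are Hodge stars of special forms, so they are special too. By Step 2, both $H^k(X)$ and $H^{2d-k}(X)$ are spanned by pure classes.

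Let $H^{p,q}$ be the space of classes of closed $(p,q)$-forms. Under the Poincaré pairing, $H^{p,q}$ is orthogonal to $H^{d-p',d-q'}$ unless $(p',q')=(p,q)$. Poincaré duality therefore gives
$$H^k(X,\mathbb C)=\bigoplus_{p+q=k}H^{p,q}, \tag{5}$$
and shows that $H^{p,q}$ pairs perfectly with $H^{d-p,d-q}$.

Now suppose that $\mathfrak g$ is simple and $k<\min(\nu_D,\operatorname{rank}_{\mathbb R}G_{\mathbb R})$. Then all harmonic forms of degree at most $k$ are invariant [BW, Chapter V, §3]. The same argument gives (5), with only the type $(k/2,k/2)$ occurring.

In both cases $H^k(X,\mathbb C)\cong H^k_{\mathcal I}(X)$ by Theorem B. In both cases every type occurring in (5) satisfies $p,q\le\nu$.

### Step 4: identification with $H^{p,q}_{\mathcal I}$

We use the splitting operator of BGG theory [CSS].

**Lemma 4.** There is a bidegree-preserving chain map $\Pi:\mathcal A\to\mathcal A$, homotopic to the identity, that kills $\mathcal I^{p,q}$ whenever $p,q\le\nu$.

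*Proof.* The Lie algebra homology boundary on $\bigwedge\mathfrak g_+$ is $P$-equivariant. It therefore defines a holomorphic bundle map $\delta:\Omega^p\to\Omega^{p-1}$. Let $\delta$ act on the holomorphic factor of $\mathcal A^{p,q}$. It anticommutes with $\bar\partial$, so $\Box=d\delta+\delta d$ preserves bidegree.

The operator $\Box$ preserves the filtration by holomorphic weight. On the graded bundle it induces Kostant's Laplacian $\Box_0$ on $\Lambda$. By [Ko], $\Box_0$ is diagonalizable, its kernel is isomorphic to $H(\Lambda)$, and its image contains $\operatorname{im}d_0$. Hence $\mathfrak j^p\subset\operatorname{im}\Box_0$ for $p\le\nu$.

Let $Q=\prod_\lambda(1-\Box/\lambda)$, where $\lambda$ runs over the nonzero eigenvalues of $\Box_0$. For $p\le\nu$, the operator $Q$ strictly raises the holomorphic weight of an element of $\mathcal I'^{\,p,q}$. The result has holomorphic weight greater than $p$, so it is again in $\mathcal I'$. Thus $Q^r$ kills $\mathcal I'^{\,p,q}$ for large $r$.

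The conjugate operator $\bar Q^r$ kills $\mathcal I''^{\,p,q}$ for $q\le\nu$. It preserves $\mathcal I'$, because $d$ and $\bar\delta$ do. Take $\Pi=Q^r\bar Q^r$. ∎

Clearly $H^{p,q}$ maps into $H^{p,q}_{\mathcal I}$. Conversely, let a form $\phi$ of type $(p,q)$ represent a characteristic class. Choose a closed form $\alpha$ with $\alpha\equiv\phi \pmod{\mathcal I}$.

Let $(p',q')\ne(p,q)$ be a type occurring in (5). Then $\alpha^{p',q'}\in\mathcal I$, so $(\Pi\alpha)^{p',q'}=0$. Hence $[\alpha]=[\Pi\alpha]$ is orthogonal to $H^{d-p',d-q'}$, and its component in $H^{p',q'}$ is zero. So $[\alpha]\in H^{p,q}$.

This proves the decompositions in (1) and (2). For a period domain, the real rank is $\frac12\dim H$ in odd weight and $\min(\dim H^{\rm ev},\dim H^{\rm odd})$ in even weight. It is at least $2\nu$ when $n\ge5$, which gives the last sentence of (2).

### Step 5: sharpness

Let $G_{\mathbb R}=SO_0(2p,q)$, with $p=h^{2,0}>q=h^{1,1}$. Then $V=U(p)\times SO(q)$. By Millson and Raghunathan [MiR], there is a torsion-free cocompact $\Gamma$ for which $H^q(M)$ contains a class not represented by an invariant form.

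Write $x=(a_1,\dots,a_p;b_1,b_2,\dots)$ in the standard coordinates. If some $b_j\ne0$, then $\dim\mathfrak a\ge p>q$. Otherwise $\dim\mathfrak a=q\cdot\#\{i:a_i\ne0\}$. By (VZ), $L^2(\Gamma\backslash G_{\mathbb R})$ therefore contains the representation $\pi$ attached to $x=(1,0,\dots,0)$.

For this $x$ we have $\mathfrak a=v\otimes H^{1,1}$, where $v\in H^{2,0}$ has weight $\epsilon_1$. This is an abelian subspace of $\mathfrak g_1$. Let $e_1,\dots,e_q$ be a basis of it. Let $\alpha$ be a nonzero harmonic $q$-form with coefficients in $\pi$. By (VZ), $\alpha(e_1,\dots,e_q)\ne0$.

Suppose the characteristic class of $\varpi^*\alpha$ lies in $\sum_iH^{i,q-i}_{\mathcal I}$. Then
$$\varpi^*\alpha\equiv\sum_i\phi^{i,q-i}+d\eta\pmod{\mathcal I},\qquad d\phi^{i,q-i}\in\mathcal I .$$

The conjugate of $\phi^{0,q}$ defines a section of $\Omega^q/\mathcal J^q$ that is killed by $\bar\partial$ along $\overline{\mathcal T_1}$. By bracket generation, this section is holomorphic. On a fibre $SO(2p)/U(p)$ of $\varpi$, the bundle $\Omega^q/\mathcal J^q$ is a sum of Schur functors of positive degree of the tautological subbundle. These have no sections, by Borel–Weil. So $\phi^{0,q}\in\mathcal I$.

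Evaluate the congruence on $e_1,\dots,e_q$, regarded as vector fields on $\Gamma\backslash G_{\mathbb R}$. They are horizontal, of type $(0,1)$, and they commute. So $\mathcal I$ and all the $\phi^{i,q-i}$ vanish on them. After orthogonal projection onto $\pi$ we obtain
$$\alpha(e_1,\dots,e_q)=\sum_i\pm\, e_i\cdot z_i,$$
where $z_i$ is the projection of $\eta(e_1,\dots,\hat e_i,\dots,e_q)$.

By the $V$-equivariance of $\eta$, each $z_i$ is zero or a $U(p)$-highest weight vector of weight $(q-1)\epsilon_1$. By (VZ), the $SO(2p)$-types of $\pi$ are spaces of spherical harmonics of degrees $m\ge q$. Their $U(p)$-highest weights are $r\epsilon_1-s\epsilon_p$ with $r,s\ge0$ and $r+s=m$. None of these equals $(q-1)\epsilon_1$. So every $z_i$ is zero, contradicting $\alpha(e_1,\dots,e_q)\ne0$. This proves (3). ∎
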